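\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title[Uniqueness for the discrete Calder\'on problem]{Uniqueness for the discrete Calder\'on problem from partial data with an optimal number of electrodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the finite difference Calder\'on problem on a cube in dimension $d\geq3$. The known estimates from small boundary patches contain a remainder depending on the mesh size $h$, and do not identify the potential on any given mesh. We prove that a generic potential is determined exactly, among all potentials that agree with it near the boundary, by voltages applied at any $C_dh^{-d/2}$ boundary nodes and currents measured at any $C_dh^{-d/2}$ boundary nodes. If voltages may be applied everywhere, then currents at any $C_dh^{-1}$ nodes suffice, and no agreement near the boundary is needed. Both orders are optimal, and genericity cannot be dropped. In the second setting we also prove a Lipschitz bound which, for random potentials, almost surely removes the mesh remainder from the logarithmic estimate of Zhao and Yuan.
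\end{abstract}

\maketitle

\section{Introduction}

This paper concerns uniqueness in a finite difference version of Calder\'on's inverse problem \cite{Cal} when only a small part of the boundary is accessible. The original question is whether the conductivity $\kappa$ of a body $\mathcal G\subset\mathbb R^d$ can be found from the currents produced by prescribed boundary voltages. The substitution $v=\sqrt\kappa\,u$ turns ${\rm div}(\kappa\nabla u)=0$ into
\begin{align}
-\Delta v+qv=0\quad{\rm in}~\mathcal G,\qquad q=\frac{\Delta\sqrt\kappa}{\sqrt\kappa}.
\end{align}
One is thus led to recover $q$ from the Dirichlet-to-Neumann (DtN) map $v|_{\partial\mathcal G}\mapsto\partial_nv$.

For $d\geq3$ and full data, uniqueness was proved in \cite{SU} and logarithmic stability in \cite{Ale}. Partial data were treated in \cite{BU,KSU} under geometric conditions, and in \cite{AU} on an arbitrary patch when the potential is known near the boundary. The preprint \cite{OAI} determines a smooth metric from one arbitrary patch.

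The discrete problem has been approached in two ways. The first is algebraic and works on a fixed lattice. It goes back to Curtis and Morrow \cite{CM} in the plane. In higher dimensions it gives exact uniqueness for potentials from full data \cite{IM} and from partial Cauchy data \cite{HM}, and for edge conductances from full data \cite{DJ}. These proofs remove the lattice slice by slice, using solutions that vanish on one side of a hyperplane. Producing such solutions takes control of a large part of the boundary.

The second approach seeks estimates that are uniform in the mesh size $h$, by means of discrete Carleman estimates and complex geometrical optics (CGO) solutions. Ervedoza and de Gournay \cite{EG} treated full data, and Lecaros, Ortega, P\'erez and De Teresa \cite{LOPT} omitted the currents on one face. For potentials that agree near the boundary, Zhao and Yuan \cite{ZY} measure currents on an arbitrarily small patch. L\"u and Wang \cite{LW} also confine the voltages to a patch, possibly a different one. All these estimates contain a positive power of $h$. As Zhao and Yuan point out, their estimate therefore gives uniqueness only in the limit $h\to0$.

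This leaves the basic question open: \emph{do data on small patches determine the potential on the mesh actually used?} We show that they do for generic potentials, and we find how many electrodes are needed. Any two sets of $C_dh^{-d/2}$ boundary nodes suffice, one for voltages and one for currents, if the potential is known in a thin boundary layer (Theorem \ref{thA}). Up to the constant, this is the number at which the data first outnumber the unknowns. With voltages on the whole boundary, as in \cite{ZY}, any $C_dh^{-1}$ nodes suffice and nothing need be known in advance (Theorem \ref{thB}). In both results the competing potential is not required to be generic, bounded or close to the true one. We then remove the mesh remainder from the estimate of \cite{ZY} for random potentials (Corollary \ref{cor}).

The main difficulty is that unique continuation is false on the lattice. Cauchy data on a patch determine a solution only in a pyramid over the patch. In fact uniqueness fails for some potentials even if currents are measured on a whole face with one row removed (Appendix \ref{appB}). We overcome this by treating the values of the potential as variables. For very large potentials, Green's function counts increasing lattice paths, and this provides explicit solutions that take the place of CGO solutions. Differentiation with respect to the potential, combined with an isoperimetric inequality, provides a substitute for unique continuation. Finally, we regard a competing potential as an algebraic function of the true one and differentiate the equality of their data. A rank argument then extends that equality to the whole boundary.

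Several ingredients come from earlier work. The solutions in Lemma \ref{slice} are those of the slicing method cited above. Boyer, Garzella and Guevara Vasquez \cite{BGG} showed that on any graph, injectivity of the linearized problem at one point gives uniqueness for almost all \emph{pairs} of coefficients. We use the same passage from one point to generic points, but we must construct that point and exclude every competitor. The condition in Definition \ref{defsep} is the second compound criterion for tensor decompositions \cite{JS,DeL}. The comparison of tangent spaces at two generic preimages is familiar from global rigidity \cite{Con} and from secant varieties \cite{CC}.

Section 2 fixes the setting and states the results. Section 3 constructs the special solutions, and Section 4 proves the unique continuation result. The theorems are proved in Section 5. The appendices contain the isoperimetric inequality and the counterexample.

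\section{Some preliminaries and main results}

\subsection{Meshes and operators}

Let $d\geq3$, $\Omega=(0,1)^d$, $h=1/(N+1)$ and $[[i,j]]=\Z\cap[i,j]$. After division by $h$, we identify $\Omega_h=\Omega\cap h\Z^d$ with $V=[[1,N]]^d$. We write $x\sim y$ for nearest neighbours, $|X|$ for the cardinality of $X$, and $\one_x$ for the indicator function of $x$. The boundary $\partial\Omega_h$ consists of the points $y\notin V$ that have a neighbour $\bar y\in V$. It has $2d$ faces of $N^{d-1}$ nodes each. We denote by $V_1$ the outermost layer of $V$, and by $V_2$ the union of the two outermost layers.

Each edge of $\Z^d$ carries a known conductance $\sigma_{xy}=\sigma_{yx}>0$, and
$$\Delta_hu(x)=h^{-2}\sum_{y\sim x}\sigma_{xy}\big(u(y)-u(x)\big),\qquad x\in\Omega_h.$$
This is the operator of \cite{ZY}, but we make no further assumption on $\sigma$. A real potential $q$ on $\Omega_h$ is \emph{admissible} if the problem
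$$-\Delta_hu+qu=0\quad{\rm in}~\Omega_h,\qquad u=g\quad{\rm on}~\partial\Omega_h$$
is uniquely solvable. This holds if $q\geq0$. The DtN map is then
$$\Lambda_h[q]g(y)=h^{-1}\sigma_{y\bar y}\big(g(y)-u(\bar y)\big),\qquad y\in\partial\Omega_h.$$
We regard it as a symmetric matrix indexed by $\partial\Omega_h\times\partial\Omega_h$.

\begin{definition}
A property holds for \emph{generic} $q$ if it holds for every admissible $q$ outside the zero set of a nonzero polynomial in the $N^d$ values of $q$. The polynomial may depend on $h$, $\sigma$ and the sets of electrodes.
\end{definition}

Such a property holds on an open dense set of full measure in each class $\{0\leq q\leq M\}$.

\subsection{Main results}

In the next two theorems, $C_d$ depends only on $d$.

\begin{theorem}\label{thA}
Let $\Gamma_1,\Gamma_2\subset\partial\Omega_h$, and let $\mathcal O_h$ be the set of nodes of $\Omega_h$ within distance $\varrho$ of $\partial\Omega$. Suppose that
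\begin{align}\label{hyp}
|\Gamma_1|,\,|\Gamma_2|\geq C_dh^{-d/2},\qquad\varrho\geq C_dh^{\frac{d-2}{2d-2}}.
\end{align}
Then, for generic $q_1$, the only admissible $q_2$ satisfying
\begin{align}\label{same}
q_2=q_1\quad{\rm in}~\mathcal O_h,\qquad\Lambda_h[q_2]=\Lambda_h[q_1]\quad{\rm on}~\Gamma_1\times\Gamma_2
\end{align}
is $q_2=q_1$. If instead $|\Gamma_1||\Gamma_2|<|\Omega_h\setminus\mathcal O_h|$, then for generic $q_1$ infinitely many admissible $q_2$ satisfy \eqref{same}.
\end{theorem}

\begin{remark}
The sets $\Gamma_1,\Gamma_2$ may be equal or disjoint, clustered or scattered. A fixed open patch contains about $h^{1-d}$ nodes. Hence \eqref{hyp} holds for any two fixed patches and any fixed neighbourhood of $\partial\Omega$ once $h$ is small. The patches and the neighbourhood may even shrink with $h$, at the rate $h^{1/4}$ when $d=3$.
\end{remark}

\begin{theorem}\label{thB}
Let $\Gamma\subset\partial\Omega_h$ satisfy $|\Gamma|\geq C_dh^{-1}$. Then, for generic $q_1$, the only admissible $q_2$ with $\Lambda_h[q_2]=\Lambda_h[q_1]$ on $\Gamma\times\partial\Omega_h$ is $q_2=q_1$. If instead $|\Gamma|<N/(2d)$, then for generic $q_1$ there are infinitely many such $q_2$.
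\end{theorem}

Theorem \ref{thB} has a quantitative form. Let $\delta$ be the largest absolute value of an entry of $\Lambda_h[q_1]-\Lambda_h[q_2]$ on $\Gamma\times\partial\Omega_h$.

\begin{theorem}\label{thC}
Let $\sigma\equiv1$ and $M,b>0$. There is $C=C(d,M,b)$ such that the following holds.
\begin{itemize}
\item[(i)] If $\Gamma$ is a whole face, then for all $0\leq q_1,q_2\leq M$,
$$\|q_1-q_2\|_{\infty}\leq\exp(Ch^{-2})\,\delta.$$
\item[(ii)] Let $|\Gamma|\geq C_dh^{-1}$. Let the values of $q_1$ be independent random variables in $[0,M]$ with densities bounded by $h^{-b}$. Then, with probability at least $1-h^2$, every $0\leq q_2\leq M$ satisfies
$$\|q_1-q_2\|_{\infty}\leq\exp(Ch^{-d-2})\,\delta.$$
\end{itemize}
\end{theorem}

Part (ii) applies, for example, to any potential with values in $[0,M/2]$ after adding independent uniform noise in $[0,h^b]$, for small $h$. The uniqueness contained in (i) is of the kind given by slicing \cite{HM}; our interest there is in the bound.

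We recall \cite[Theorem 2.9]{ZY} for $\sigma\equiv1$. Fix $r,M>0$, a nonempty open subset of a face of $\Omega$ with set of nodes $\Gamma$, and a neighbourhood $\mathcal O$ of $\partial\Omega$. Let $\delta_*$ be the norm of $\Lambda_h[q_1]-\Lambda_h[q_2]$ from $H_h^{1/2}(\partial\Omega_h)$ to $H_h^{-1/2}(\Gamma)$. If $h$ is small, $0\leq q_1,q_2\leq M$ and $q_1=q_2$ at the nodes of $\mathcal O$, then
\begin{align}\label{ZY}
|q_1-q_2|_{H_h^{-r}(\Omega_h)}\leq C\max\big\{h^\alpha,|\ln\delta_*|^{-2\alpha}\big\},\qquad\alpha=\frac r{2r+d}.
\end{align}
About the discrete Sobolev norms of \cite{ZY} we need only two facts. The $H_h^{-r}$ norm is bounded by the maximum norm, and $\delta\leq Ch^{-C}\delta_*$. The second follows by testing with indicator functions of nodes.

\begin{corollary}\label{cor}
In the setting of \eqref{ZY}, let $q_1$ be random on each mesh as in Theorem \ref{thC}(ii). Almost surely, for all sufficiently small $h$, every $0\leq q_2\leq M$ that equals $q_1$ at the nodes of $\mathcal O$ and has $\delta_*\leq1/2$ satisfies
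$$|q_1-q_2|_{H_h^{-r}(\Omega_h)}\leq C|\ln\delta_*|^{-\alpha/(d+2)},$$
where $C$ is deterministic and independent of $h$. If $\Gamma$ is a whole face, this holds for every $0\leq q_1\leq M$, with exponent $\alpha/2$.
\end{corollary}

\begin{remark}
The counterexample in Appendix \ref{appB} uses large potentials that change sign. We do not know whether exceptional potentials with $0\leq q\leq M$ exist for a fixed patch and arbitrarily small $h$. Nor do we know whether agreement in $\mathcal O_h$ can be omitted from Theorem \ref{thA}. We make no claim of optimality for the exponents in Theorem \ref{thC} and Corollary \ref{cor}.
\end{remark}

\subsection{Green's functions}

For $X\subset V$ and a function $a$ on $X$, put
$$L^Xu(x)=a(x)u(x)-\sum_{y\in X,\ y\sim x}\sigma_{xy}u(y),\qquad G^X=(L^X)^{-1}.$$
We omit the superscript when $X$ is clear. If $X=V$ and $a(x)=\sum_{y\sim x}\sigma_{xy}+h^2q(x)$, then $q$ is admissible exactly when $L$ is invertible, and
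\begin{align}\label{DN}
\Lambda_h[q](y,z)=h^{-1}\sigma_{y\bar y}\big(\one_z(y)-\sigma_{z\bar z}G(\bar y,\bar z)\big).
\end{align}
In the proofs of uniqueness and stability we may discard electrodes. At the cost of a factor $2d$, we assume that each set of electrodes lies in one face. We identify it through $y\mapsto\bar y$ with a subset of a face of $V$. By \eqref{DN}, the data of Theorem \ref{thA} then give $G$ on $\Gamma_1\times\Gamma_2$, and those of Theorem \ref{thB} give $G$ on $V_1\times\Gamma$.

Unless numerical values are assigned, the $a(x)$, $x\in V$, are independent indeterminates. We work over an algebraic closure $\K$ of the field $\mathbb R(a)$ of rational functions. The derivations $\partial_z=\partial/\partial a(z)$ extend uniquely to $\K$, and
\begin{align}\label{der}
\partial_zG(x,y)=-G(x,z)G(z,y).
\end{align}
A rational function is nonzero in $\K$ if it has a nonzero value, or a nonzero limit along some family of numerical values of $a$. If $X$ is connected and $a$ is large and positive, the Neumann series shows that all entries of $G^X$ are positive. Thus every nonempty sum of such entries with positive coefficients is nonzero in $\K$.

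Given $\Gamma\subset X$, we set
$$\phi(x)=\big(G^X(x,y)\big)_{y\in\Gamma}\in\K^\Gamma.$$
A set $Z\subset X$ is \emph{independent} (in $X$, for $\Gamma$) if the vectors $\phi(x)$, $x\in Z$, are linearly independent. Equivalently, the functions $G^Xg$ with $g$ supported in $\Gamma$ take arbitrary values on $Z$. In Sections 3 and 4, distances are measured in the maximum norm.

\section{Separation by products of Green's functions}

In this section we find $O(N^{d/2})$ point sources around a cube whose solutions detect every perturbation of the potential inside it. For the nonlinear problem we need more than completeness of products.

\subsection{Separating pairs}

Let $B$ be a finite set with at least two points. For functions $u,\tilde u$ on $B$, write $(u\wedge\tilde u)(x,\tilde x)=u(x)\tilde u(\tilde x)-u(\tilde x)\tilde u(x)$.

\begin{definition}\label{defsep}
A pair $(U,W)$ of linear spaces of functions on $B$ is \emph{separating} if the products $(u\wedge\tilde u)(v\wedge\tilde v)$, with $u,\tilde u\in U$ and $v,\tilde v\in W$, span all functions on the two-element subsets of $B$.
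\end{definition}

The property persists if $U$ or $W$ is enlarged, or multiplied by a function without zeros. Given spanning sets of $U$ and $W$, it says that at least one of finitely many determinants is nonzero.

\begin{lemma}\label{rankone}
Let $(U,W)$ be separating. Then neither space vanishes identically at a point of $B$. If the bilinear form $(u,v)\mapsto\sum_Bc\,uv$ has rank at most one on $U\times W$, then $c$ is nonzero at no more than one point.
\end{lemma}
\begin{proof}
The first assertion is clear. By the Cauchy--Binet formula, the $2\times2$ minors of the form are
$$\sum_{\{x,\tilde x\}}c(x)c(\tilde x)\,(u\wedge\tilde u)(x,\tilde x)\,(v\wedge\tilde v)(x,\tilde x).$$
If they all vanish, then $c(x)c(\tilde x)=0$ whenever $x\neq\tilde x$.
\end{proof}

\begin{lemma}\label{blocks}
Let $B$ be partitioned into blocks $B_1,\dots,B_J$. Suppose that for each $j$:
\begin{itemize}
\item[(a)] there are $u_j\in U$ and $v_j\in W$, both without zeros on $B_j$, such that $u_j=0$ on $B_i$ for $i<j$ and $v_j=0$ on $B_i$ for $i>j$;
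\item[(b)] every function on $B_j$ is the restriction of an element of $U$, and also of an element of $W$.
\end{itemize}
Then $(U,W)$ is separating.
\end{lemma}
\begin{proof}
Suppose that a function $\lambda\neq0$ on two-element subsets annihilates all the products. Say that $\{x,\tilde x\}$ has type $(i,j)$ if $x\in B_i$, $\tilde x\in B_j$ and $i\leq j$. Among the types on which $\lambda$ does not vanish identically, choose $(i,j)$ with $j-i$ maximal and, subject to this, with $j$ maximal.

If $i<j$, test $\lambda$ with $(u\wedge u_j)(v_i\wedge v)$. A pair of type $(i',j')$ contributes only if $j'\geq j$ and $i'\leq i$. So only type $(i,j)$ contributes, and
$$\sum_{x\in B_i,\ \tilde x\in B_j}\lambda(x,\tilde x)\,u(x)u_j(\tilde x)\,v_i(x)v(\tilde x)=0.$$
By (b), $u|_{B_i}$ and $v|_{B_j}$ are arbitrary. Hence $\lambda$ vanishes on type $(i,j)$, a contradiction.

If $i=j$, test with $(u\wedge u_j)(v\wedge\tilde v)$. Only pairs inside $B_j$ contribute. Taking $u=v=\one_x$ and $\tilde v=\one_{\tilde x}$ on $B_j$ gives $\lambda(x,\tilde x)u_j(\tilde x)=0$, again a contradiction.
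\end{proof}

\subsection{Construction of the sources}

\begin{proposition}\label{design}
For each integer $s\geq2$ there is $C_1=C_1(d,s)\geq1$ with the following property. Let $B$ be a cube with at least two points on each side, let $\ell\geq C_1\sqrt N$ be an integer, and suppose that $B^+=\{x:{\rm dist}(x,B)\leq\ell\}$ is contained in $V$. Then there is a set $P\subset B^+$ with $|P|\leq C_1N^{d/2}$ such that:
\begin{itemize}
\item[(P1)] each point of $P$ lies on one face of $B^+$, at distance at least $s$ from the other faces and from the other points of $P$;
\item[(P2)] if $U$ is the span of the functions $G^{B^+}(\cdot,y)|_B$, $y\in P$, then $(U,U)$ is separating over $\K$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to increasing paths.} Let $\tau$ be a positive function on $B^+$, and take $a=E/\tau$ with $E$ large. Give a lattice path the weight equal to the product of $\tau$ over its vertices and of $\sigma$ over its edges. By the Neumann series, $G^{B^+}(x,y)$ is the sum over all paths from $y$ to $x$ of the weight times $E^{-1-{\rm length}}$. Put $\theta(x)=x_1+\dots+x_d$. Then
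$$\lim_{E\to\infty}E^{\theta(x)-\theta(y)+1}G^{B^+}(x,y)=K(y,x),$$
where $K(y,x)$ is the total weight of the paths from $y$ to $x$ with steps in $\{e_1,\dots,e_d\}$. It is positive if $y\leq x$ coordinatewise, and zero otherwise.

Let $U_0$ and $W_0$ be the spans of $K(y,\cdot)|_B$ and $K(\cdot,y)|_B$, respectively, for $y\in P$. If $(U_0,W_0)$ is separating for some $\tau$, then so is $(E^\theta U,E^{-\theta}U)$ for large $E$, and (P2) follows. We shall apply Lemma \ref{blocks} to $(U_0,W_0)$.

\emph{Step 2: the blocks.} Translate so that $B=[[1,n]]^d$. Set
$$k=\Big\lfloor\frac{d-1}2\Big\rfloor,\quad k'=d-1-k,\quad\vartheta=k+1-\frac d2\in\Big\{0,\frac12\Big\},\quad p=s^d\lceil N^\vartheta\rceil.$$
Then $1\leq k,k'\leq d-2$. We take $C_1$ so large that $\ell\geq s^dp+s$. Write $x=(x',x_*,x'')\in\Z^k\times\Z\times\Z^{k'}$. For $\xi$ in $\Z^k$ or $\Z^{k'}$, let $\iota(\xi)=\sum_i(\xi_i\bmod s)\,s^i$. If $0<|\xi-\eta|_\infty<s$, then $\iota(\xi)$ and $\iota(\eta)$ are distinct multiples of $s$ in $[0,s^d)$.

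The blocks are the nonempty sets
$$B_{\xi,j}=B\cap\{x'=\xi,\ j\leq x_*<j+p\},\qquad\xi\in[[1,n]]^k,\quad j\in\iota(\xi)+p\Z,$$
ordered lexicographically by $(\xi,j)$. There are at most $3N^{k+1-\vartheta}=3N^{d/2}$ of them. For each block we put into $P$ the two points
$$y^-=\big(\xi,\ j,\ (1,\dots,1,1-\ell)\big),\qquad y^+=\big(\xi,\ j+p-1,\ (n,\dots,n,n+\ell)\big).$$
The functions $K(y^-,\cdot)$ and $K(\cdot,y^+)$ satisfy condition (a) of Lemma \ref{blocks} for every $\tau>0$.

\emph{Step 3: interpolation on a block.} Let $z'=(n+\ell,n,\dots,n)\in\Z^k$. We add to $P$ the points
$$z_{\eta,i}=\big(z',\ n+\iota(\eta)+s^di,\ \eta\big),\qquad\eta\in[[1,n]]^{k'},\quad0\leq i<p,$$
and their reflections in the centre of $B$. There are at most $2pN^{k'}\leq4s^dN^{d/2}$ of these. The four families in $P$ lie on four different faces of $B^+$. Property (P1) follows from the choice of $\iota$ and $\ell$, since $s^d$ divides $p$.

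Consider a block $\{\xi\}\times I\times[[1,n]]^{k'}$, where $I$ is an interval and $|I|\leq p$. We have $K(x,z_{\eta,i})=0$ unless $x''\leq\eta$. So condition (b) holds for $W_0$ on this block provided that, for each $\eta$,
\begin{align}\label{det}
\det\Big(K\big((\xi,x_*,\eta),z_{\eta,i}\big)\Big)_{x_*\in I,\ 0\leq i<|I|}\neq0.
\end{align}
This determinant is a polynomial in $\tau$. To see that it is a nonzero polynomial, take an increasing path $\gamma$ from $\xi$ to $z'$ in $\Z^k$. Let $\tau=1$ on $\gamma\times\Z\times\{\eta\}$ and $\tau=0$ elsewhere. The remaining paths run in a planar grid with at least $\ell\geq|I|$ rows, indexed by $\gamma$. They start on the first row, in columns $\leq n$, and end on the last row, in columns $\geq n$.

By the Lindstr\"om--Gessel--Viennot formula \cite{Lin,GV}, the determinant is the signed sum of the weights of all systems of vertex-disjoint paths joining these points. By planarity, all terms have the same sign. There is at least one term: for $i=0,1,\dots$, let the $i$th path from the right climb $i$ rows, move right to its final column, and then climb to the last row. Thus the polynomial is nonzero.

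The reflected points give condition (b) for $U_0$ in the same way. Finally, we choose $\tau>0$ outside the zero sets of these finitely many polynomials.
\end{proof}

\section{A unique continuation result for generic potentials}

We now show that the sources of Section 3 can be reproduced from arbitrary electrodes. The key fact is that a solution with few sources which vanishes on $\Gamma$ must vanish outside a small set.

For $Y\subset X$, let $\partial Y$ be the set of edges joining $Y$ to $X\setminus Y$. Call $X$ \emph{$\ell$-thick} if it is a union of at most $2d$ boxes with at least $\ell$ points on each side, and any two cubes of side $\ell$ lying in these boxes can be joined by unit translations within $X$. The following inequality is proved in Appendix \ref{appA}.

\begin{lemma}\label{iso}
If $X$ is $\ell$-thick, $\ell\geq2$, and $|\partial Y|\leq\ell^{d-1}/8$, then
$$\min\{|Y|,|X\setminus Y|\}\leq d\,2^{d+1}|\partial Y|^{d/(d-1)}.$$
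\end{lemma}

In the rest of this section, $C$ and $c$ denote positive constants depending only on $d$.

\begin{lemma}\label{closure}
Let $\Gamma,Z\subset X$. Let $m$ be the dimension of the span of $\phi(Z)$, and let $Y$ be the set of all $x\in X$ for which $\phi(x)$ lies in this span.
\begin{itemize}
\item[(a)] If $\mu$ is supported in $Y$ and $\nu=G^X\mu$ vanishes on $\Gamma$, then $\nu$ is supported in $Y$.
\item[(b)] The matrix $(\sigma_{yx})_{y\in X\setminus Y,\,x\in Y}$, with zero entries for non-neighbours, has rank at most $m$. Moreover $|Y\cap\Gamma|\leq m$ and $|\partial Y|\leq8d^2m$.
\item[(c)] Suppose that $X$ is $\ell$-thick, $\Gamma$ lies in a face of $V$, and $X$ contains the $\ell$ layers of $V$ along that face. If $1\leq m\leq c\ell^{d-1}$ and $|\Gamma|\geq10d^2m$, then $|Y|\leq Cm^{d/(d-1)}\leq m\ell/2$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The condition $\nu|_\Gamma=0$ says that $\sum_x\mu(x)\phi(x)=0$. Applying $\partial_z$ and using \eqref{der}, we obtain
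$$\nu(z)\phi(z)=\sum_{x\in Y}\big(\partial_z\mu(x)\big)\phi(x).$$
Hence $z\in Y$ whenever $\nu(z)\neq0$.

(b) The functions $\mu$ in (a) form a space of dimension $|Y|-m$, and so do the corresponding $\nu\in\K^Y$. Each $\nu$ satisfies
$$\nu|_{Y\cap\Gamma}=0,\qquad\sum_{x\in Y,\ x\sim y}\sigma_{yx}\nu(x)=0\quad(y\in X\setminus Y).$$
This system of equations on $\K^Y$ therefore has rank at most $m$, which gives the first two assertions.

For the third, choose edges of $\partial Y$ one at a time. After choosing an edge from $x\in Y$ to $y$, discard all edges whose end in $Y$ is adjacent to $y$ or whose other end is adjacent to $x$. Each choice discards at most $8d^2$ edges, including the chosen one. The chosen edges give a nonsingular diagonal submatrix, so $|\partial Y|\leq8d^2m$.

(c) Consider the segments of $\ell$ points that start on $\Gamma$ and are normal to the face. At most $m$ of them start in $Y$, and at most $8d^2m$ contain an edge of $\partial Y$. So at least $m$ of them avoid $Y$, and $|X\setminus Y|\geq m\ell$. If $c$ is small, Lemma \ref{iso} applies and bounds $\min\{|Y|,|X\setminus Y|\}$ by $Cm^{d/(d-1)}\leq m\ell/2$. The minimum must therefore be $|Y|$.
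\end{proof}

We apply the lemma first to the diagonal lines
$$Z_{t,\omega}=\{x\in V:\ x_1+x_2=t,\ (x_3,\dots,x_d)=\omega\}.$$

\begin{proposition}\label{lines}
Let $N\geq N_0(d)$, and let $\Gamma$ lie in a face of $V$, with $|\Gamma|\geq10d^2N$. Then each line $Z_{t,\omega}$, and each pair of neighbouring points, is independent in $V$.
\end{proposition}
\begin{proof}
Suppose that such a set $Z$ is dependent. In Lemma \ref{closure}, with $X=V$ and $\ell=N$, we then have $1\leq m<|Z|\leq N$ and $|Y|\leq Cm^{3/2}$.

For $e\in\{\pm e_1,\dots,\pm e_d\}$, call $x\in Y$ an \emph{exit} in direction $e$ if $x+e\in V\setminus Y$. Given several exits $x$ in the same direction, the columns $x$ and the rows $x+e$ form a nonsingular submatrix of the matrix in Lemma \ref{closure}(b). Indeed, this submatrix is triangular when ordered by $x\cdot e$.

The \emph{$i$-ray} from $x$ is the segment from $x$ to the farther face of $V$ along the $i$th axis, with ties resolved in the positive direction. It has at least $N/2$ points. A ray starting in $Y$ either lies in $Y$ or contains an exit in its own direction. At most $2|Y|/N\leq C\sqrt N$ disjoint rays can lie in $Y$.

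If $Z$ is a pair of neighbours, then $m=1$ and $|Y|\leq C$. Take the rays from its two points along an axis perpendicular to the edge. For large $N$ both contain exits, in the same direction. This gives $m\geq2$, a contradiction.

Now let $Z$ be a line. The $3$-rays from its points are disjoint and have the same direction. They cannot all contain exits, because $m<|Z|$. So the $3$-ray from some $z\in Z$ lies in $Y$. The $1$-rays from the points of this ray contain at least $N/2-C\sqrt N$ exits in a common direction, all in the hyperplane $x_2=z_2$. The $3$-rays from the points $x\in Z$ with $|x_2-z_2|\geq2$ contain at least $|Z|-3-C\sqrt N$ exits. No edge joins these two groups of rays, so the ranks of their submatrices add. Thus
$$m\geq|Z|-3+N/2-2C\sqrt N\geq|Z|$$
for large $N$, a contradiction.
\end{proof}

Next let $N\geq8\ell+2$, and put
\begin{align}\label{geom}
\begin{gathered}
B=[[4\ell+1,N-4\ell]]^d,\qquad B^+=\{x:{\rm dist}(x,B)\leq\ell\},\\
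\mathcal E=\{x\in V:{\rm dist}(x,B)\geq\ell+2\}.
\end{gathered}
\end{align}
The shell $\mathcal E$ consists of the outer $3\ell-1$ layers of $V$. It is connected and $\ell$-thick, and one layer separates it from $B^+$. If $y$ lies on exactly one face of $B^+$, with outward normal $\mathbf n$, we write $y^*=y+\mathbf n$ and $y^{**}=y+2\mathbf n\in\mathcal E$.

\begin{proposition}\label{shell}
There is an integer $s=s(d)\geq2$ with the following property. Let $\ell\geq s$, and let $P$ satisfy {\rm(P1)} and $|P|\leq c\ell^{d-1}$. Let $\Gamma$ be a nonempty subset of a face of $V$ with $|\Gamma|\geq10d^2|P|$. Then, for every $z\in V_2$, the set $\{y^{**}:y\in P\}\cup\{z\}$ is independent in $\mathcal E$.
\end{proposition}
\begin{proof}
Take $s\equiv1\pmod4$ large. For $y\in P$, define the box
$$Q_y=\{y+j\mathbf n+w:\ 2\leq j\leq\ell+1,\ w\perp\mathbf n,\ |w|_\infty\leq(s-1)/2\}.$$
By (P1), these boxes are disjoint. They lie in $\mathcal E\setminus V_2$, and $Q_y$ contains all points of $\mathcal E$ within distance $(s-1)/2$ of $y^{**}$.

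Suppose that the set in question is dependent, and let $Z$ be a minimal dependent subset. No $\phi(x)$ is zero, so $1\leq m=|Z|-1\leq|P|$. There is a relation $\sum\mu(x)\phi(x)=0$ whose support is exactly $Z$. By Lemma \ref{closure}, $\nu=G^{\mathcal E}\mu$ is supported in $Y$, and
\begin{align}\label{small}
|\partial Y|\leq8d^2m,\qquad|Y|\leq m\ell/2.
\end{align}

Let $y^{**}\in Z$ and $1\leq j<(s-1)/2$. We claim that $\nu$ is nonzero at some point at distance $j$ or $j+1$ from $y^{**}$. If not, let $\nu_1$ equal $\nu$ at distance less than $j$ from $y^{**}$, and zero elsewhere. Then $L^{\mathcal E}\nu_1=\mu(y^{**})\one_{y^{**}}$ and $\nu_1|_\Gamma=0$. This forces $\phi(y^{**})=0$, which is false. Taking $j=1,3,5,\dots$ in the claim, we get
\begin{align}\label{lower}
|Y\cap Q_y|\geq(s-1)/4.
\end{align}

Suppose also that $Q_y$ contains fewer than $32d^2$ edges of $\partial Y$. The box $Q_y$ is $s$-thick. If $s$ is large, Lemma \ref{iso} shows that either $Y\cap Q_y$ or $Q_y\setminus Y$ has fewer than $(s-1)/4$ points. By \eqref{lower} it is the second set, and so $|Y\cap Q_y|\geq\ell$.

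There are at least $m$ points $y^{**}$ in $Z$. By \eqref{small}, at most $m/4$ of their boxes contain $32d^2$ or more edges of $\partial Y$. Hence $|Y|\geq3m\ell/4$, contradicting \eqref{small}.
\end{proof}

We can now combine the two sections. Fix $s$ as above, and then $C_1$ from Proposition \ref{design}. Choose $C_2=C_2(d)$ so large that
\begin{align}\label{ell}
\ell=\big\lceil C_2N^{d/(2d-2)}\big\rceil
\end{align}
satisfies $\ell\geq s$, $\ell\geq C_1\sqrt N$ and $C_1N^{d/2}\leq c\ell^{d-1}$.

\begin{proposition}\label{sep}
Let $\ell$ and $B$ be given by \eqref{ell} and \eqref{geom}, with $N\geq8\ell+2$. For $j=1,2$, let $\Gamma_j$ lie in a face of $V$, with $|\Gamma_j|\geq10d^2C_1N^{d/2}$. For $z\in V_2$, set
$$U_j^z=\big\{(G^Vg)|_B:\ g\in\K^{\Gamma_j},\ (G^Vg)(z)=0\big\}.$$
Then $(U_1^z,U_2^z)$ is separating.
\end{proposition}
\begin{proof}
Take $P$ from Proposition \ref{design}, and let
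$$V'=B^+\cup\{y^*:y\in P\}\cup\mathcal E.$$
This set is connected, and the only neighbours of $y^*$ in it are $y$ and $y^{**}$. We first prove the assertion with $V'$ in place of $V$.

Fix $j$ and $y_0\in P$. Let $u=G^{B^+}(\cdot,y_0)$ on $B^+$. Put $u(y_0^*)=1/\sigma_{y_0y_0^*}$, and $u(y^*)=0$ for $y\neq y_0$. On $\mathcal E$, let
$$u=G^{\mathcal E}\big(g+\sigma_{y_0^*y_0^{**}}u(y_0^*)\one_{y_0^{**}}\big),\qquad g\in\K^{\Gamma_j}.$$
Then $L^{V'}u=g$ on $B^+\cup\mathcal E$. The remaining equations $L^{V'}u(y^*)=0$ prescribe the values $u(y^{**})$. By Proposition \ref{shell}, we can choose $g$ so that these values are attained and $u(z)=0$. Thus both spaces contain the space $U$ of (P2), and they form a separating pair.

For $V$ as well as for $V'$, the space $U_j^z$ is spanned by the restrictions of
$$G(z,\tilde y)G(\cdot,y)-G(z,y)G(\cdot,\tilde y),\qquad y,\tilde y\in\Gamma_j,$$
because $G(z,y)\neq0$. As $a\to\infty$ on $V\setminus V'$, Schur's complement formula shows that $G^V\to G^{V'}$ on $V'\times V'$. A determinant that expresses separation and is nonzero for $V'$ is therefore nonzero for $V$.
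\end{proof}

\section{Uniqueness and stability for the discrete Calder\'on problem}

From now on $X=V$. A prime marks objects associated with a second coefficient $a'$, for which $L'$ is invertible. We put $f=a'-a$.

\begin{lemma}\label{slice}
For each line $Z_{t,\omega}$ there is a function $v$ on $V$ that has no zeros on $Z_{t,\omega}$, vanishes at all other points with $x_1+x_2\leq t$, and satisfies
\begin{align}\label{ident}
\sum_{x\in V}f(x)v(x)\phi(x)=\sum_{x\in V_1}L'v(x)\big(\phi(x)-\phi'(x)\big).
\end{align}
If $\sigma\equiv1$ and $a'$ is real, then $v=\pm1$ on $Z_{t,\omega}$ and $|v|,|L'v|\leq C^N$, where $C$ depends on $d$ and $\|a'\|_\infty$.
\end{lemma}
\begin{proof}
Extend $a'$ by zero to $\Z^d$. Put $v=0$ on $\{x_1=-1\}$ and $v=\one_{(0,t,\omega)}$ on $\{x_1=0\}$. For $x_1=0,1,\dots,N$ in turn, solve
$$a'(x)v(x)=\sum_{y\sim x}\sigma_{xy}v(y)$$
for $v(x+e_1)$. By induction, $v(x)=0$ unless $|x_2-t|+|(x_3,\dots,x_d)-\omega|_1\leq x_1$. At $x=(j,t-j-1,\omega)$, the equation therefore reads
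$$\sigma_{x,x+e_1}v(x+e_1)+\sigma_{x,x+e_2}v(x+e_2)=0.$$
This gives the assertions about the zeros of $v$. The bounds follow from the recursion.

Restrict $v$ to $V$. Then $L'v$ is supported in $V_1$. By the symmetry of $L$ and $L'$, both $\sum(Lv)\phi$ and $\sum(L'v)\phi'$ equal $v|_\Gamma$. Since $fv=L'v-Lv$, we obtain \eqref{ident}.
\end{proof}

\begin{lemma}\label{strip}
Suppose that $\phi=\phi'$ on $V_1$, and that the values of $\phi$ on each line $Z_{t,\omega}$ are linearly independent. Then $a'=a$.
\end{lemma}
\begin{proof}
If $f\neq0$, choose a line $Z_{t,\omega}$ that meets its support, with $t$ maximal. Then \eqref{ident} becomes $\sum_{Z_{t,\omega}}fv\phi=0$. Hence $f=0$ on this line, a contradiction.
\end{proof}

Both lemmas hold for numerical coefficients as well as over $\K$. Note also that a lower bound $|\Gamma|\geq C_dh^{-1}$ or $|\Gamma|\geq C_dh^{-d/2}$ with large $C_d$ forces $N$ to be large, because $|\partial\Omega_h|=2dN^{d-1}$.

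\begin{proof}[Proof of Theorem \ref{thB}]
By Proposition \ref{lines}, for each line $Z$ there is $\Gamma_Z\subset\Gamma$ with $|\Gamma_Z|=|Z|$ such that the minor $\det G(Z,\Gamma_Z)$ is a nonzero rational function of $a$. For generic $q_1$ none of these minors vanishes, and Lemma \ref{strip} gives $q_2=q_1$.

If $|\Gamma|<N/(2d)$, the data consist of fewer than $N^d$ rational functions of $N^d$ variables. Their Jacobian has maximal rank, and hence locally constant rank, at generic $q_1$. By the constant rank theorem, the level set through $q_1$ has positive dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
The last assertion follows from the constant rank theorem in the same way, with the values on $\mathcal O_h$ held fixed. We turn to uniqueness.

Define $\ell$ and $B$ by \eqref{ell} and \eqref{geom}. If $C_d$ is large, then $V\setminus B\subset\mathcal O_h$, Proposition \ref{sep} applies, and Proposition \ref{lines} applies to $\Gamma_1$. We first let $a$ be the family of indeterminates, and suppose that $a'\in\K^V$ satisfies
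\begin{align}\label{alg}
a'=a\quad{\rm on}~V\setminus B,\qquad\det L'\neq0,\qquad G'=G\quad{\rm on}~\Gamma_1\times\Gamma_2.
\end{align}
We shall prove that $a'=a$.

\emph{Step 1: differentiation of the data.} Let $\phi_j$ be the vector $\phi$ associated with $\Gamma_j$. Put $T(x)=\phi_1(x)\otimes\phi_2(x)$, and define $T'(x)$ likewise. We view $T(x)$ as the bilinear form $(g_1,g_2)\mapsto(Gg_1)(x)\,(Gg_2)(x)$ on $\K^{\Gamma_1}\times\K^{\Gamma_2}$. Applying $\partial_z$ to the last identity in \eqref{alg}, we get
\begin{align}\label{diff}
T(z)=\sum_{x\in V}\big(\partial_za'(x)\big)T'(x),\qquad z\in V.
\end{align}
Here $\partial_za'(x)=\one_z(x)$ for $x\notin B$.

By Proposition \ref{sep} and Lemma \ref{rankone}, a linear relation among the forms $T(x)$, $x\in B$, has at most one nonzero coefficient. Since $T(x)\neq0$, these forms are linearly independent. By \eqref{diff}, they lie in the span of the forms $T'(x)$, $x\in B$. The two families thus have the same span, and the second one is also linearly independent.

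\emph{Step 2: the rank argument.} Let $z\in V_2$. By \eqref{diff} and Step 1, there is $c\in\K^B$ such that
$$T'(z)=T(z)+\sum_{x\in B}c(x)T(x).$$
Restrict this identity to those $g_j$ for which $(Gg_j)(z)=0$. Then $T(z)$ vanishes, so the form $\sum_Bc\,uv$ has rank at most one on $U_1^z\times U_2^z$. By Proposition \ref{sep} and Lemma \ref{rankone},
$$T'(z)=T(z)+c(x)T(x)\quad\text{for a single }x\in B.$$
The space $U_j^z$ does not vanish identically at $x$, so $\phi_j(z)$ and $\phi_j(x)$ are linearly independent for $j=1,2$. If $c(x)\neq0$, the right side has rank two, whereas $T'(z)$ has rank at most one. Hence $T'(z)=T(z)$. Together with \eqref{diff} and Step 1, this gives
\begin{align}\label{eps}
\partial_za'=\one_z,\qquad\phi_1'(z)=\varepsilon(z)\phi_1(z)\qquad(z\in V_2),
\end{align}
with nonzero scalars $\varepsilon(z)\in\K$.

\emph{Step 3: $\varepsilon=1$ on $V_1$.} Let $z\sim\tilde z$ be points of $V_2$. Apply $\partial_{\tilde z}$ to the second identity in \eqref{eps}. Since $\partial_{\tilde z}a'=\one_{\tilde z}$, we find
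$$-G'(z,\tilde z)\varepsilon(\tilde z)\phi_1(\tilde z)=\big(\partial_{\tilde z}\varepsilon(z)\big)\phi_1(z)-\varepsilon(z)G(z,\tilde z)\phi_1(\tilde z).$$
By Proposition \ref{lines}, $\phi_1(z)$ and $\phi_1(\tilde z)$ are linearly independent. Hence $G'(z,\tilde z)\varepsilon(\tilde z)=G(z,\tilde z)\varepsilon(z)$. The same holds with $z$ and $\tilde z$ exchanged, and $G(z,\tilde z)\neq0$. It follows that $\varepsilon(\tilde z)=\pm\varepsilon(z)$.

Now let $x\in V_1$. Both $L\phi_1(x)$ and $L'\phi_1'(x)$ equal $\one_x|_{\Gamma_1}$, and $a'(x)=a(x)$. All neighbours of $x$ in $V$ lie in $V_2$. Subtracting $\varepsilon(x)L\phi_1(x)$ from $L'\phi_1'(x)$, we obtain
\begin{align}\label{sign}
2\varepsilon(x)\sum_{\substack{z\in V,\ z\sim x\\ \varepsilon(z)=-\varepsilon(x)}}\sigma_{xz}\phi_1(z)=\big(1-\varepsilon(x)\big)\one_x|_{\Gamma_1}.
\end{align}
Take the component at a point $y\in\Gamma_1\setminus\{x\}$. A nonempty sum of terms $\sigma_{xz}G(z,y)$ is nonzero, so the sum in \eqref{sign} is empty. Therefore $\varepsilon$ is constant on the connected set $V_1$. Taking $x\in\Gamma_1$ in \eqref{sign} shows that the constant is $1$.

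We have proved that $\phi_1'=\phi_1$ on $V_1$. Proposition \ref{lines} and Lemma \ref{strip} now give $a'=a$.

\emph{Step 4: numerical potentials.} Fix $x_0\in B$, and keep $a'=a$ on $V\setminus B$. In the unknowns $a'|_B$ and $\zeta$, consider the polynomial equations
$${\rm adj}\,L'=(\det L')\,G\quad{\rm on}~\Gamma_1\times\Gamma_2,\qquad\zeta\,\big(a'(x_0)-a(x_0)\big)\det L'=1.$$
Their coefficients lie in $\mathbb R(a)$, and we have shown that they have no solution in $\K$. By Hilbert's Nullstellensatz, the corresponding ideal in $\mathbb R(a)[a'|_B,\zeta]$ contains $1$. An identity expressing this remains valid at every numerical $a$ for which its denominators and $\det L$ are nonzero. For such $a$, the equations have no numerical solution. Taking the product of these denominators over all $x_0\in B$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Let $a=2d+h^2q_1$ and $a'=2d+h^2q_2$. Since $q_1\geq0$, the smallest eigenvalue of $L$ is at least $h^2$, so the entries of $G$ are bounded by $h^{-2}$. By \eqref{DN}, $\|\phi-\phi'\|_\infty\leq\delta$ on $V_1$. Suppose that $A\geq1$ satisfies
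\begin{align}\label{A}
\|c\|_\infty\leq A\,\Big\|\sum_{x\in Z}c(x)\phi(x)\Big\|_\infty
\end{align}
for every line $Z=Z_{t,\omega}$ and every $c\in\mathbb R^Z$. Put $F_t=\max\{|f(x)|:x_1+x_2\geq t\}$, with $F_{2N+1}=0$. Lemma \ref{slice} gives $F_t\leq AC^N(\delta+F_{t+1})$. Iterating at most $2N$ times, we obtain
\begin{align}\label{iter}
h^2\|q_1-q_2\|_\infty\leq(2AC^N)^{2N}\delta.
\end{align}
It remains to bound $A$.

(i) By symmetry we may assume that $\Gamma=\{x\in V:x_d=1\}$. A line $Z$ lies in a layer $\{x_d=j\}$. For $x_0\in Z$, put $u=\one_{x_0}$ on this layer, and solve $Lu=0$ on $\{x_d>j\}$. By the maximum principle, $|u|\leq1$ there. Continue $u$ downward by imposing $Lu=0$ on the layers $j,j-1,\dots,2$. Then $g=Lu$ is supported in $\Gamma$ and $|g|\leq C^N$. Since $c(x_0)=\sum_Zc\,u=g\cdot\sum_Zc\,\phi$, estimate \eqref{A} holds with $A=C^N$ for a larger $C$. Now \eqref{iter} gives (i).

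(ii) Choose $\Gamma_Z$ as in the proof of Theorem \ref{thB}. By Jacobi's identity,
$$\det G(Z,\Gamma_Z)=\pm\frac{p_Z(a)}{\det L},$$
where $p_Z$ is a minor of $L$. It is a nonzero polynomial with integer coefficients, of degree at most one in each variable. Take a monomial of maximal degree in $p_Z$, say $a(z_1)\cdots a(z_D)$, and set $p_i=\partial_{z_{i+1}}\cdots\partial_{z_D}p_Z$. Then $p_0$ is a nonzero integer and $p_D=p_Z$. Moreover $p_i$ is an affine function of $a(z_i)$, with slope $p_{i-1}$ independent of $a(z_i)$.

The density of $a(z_i)$ is at most $h^{-b-2}$. Conditioning on the other variables therefore gives
$$\mathbb P\big(|p_i|<\eta|p_{i-1}|\big)\leq2\eta h^{-b-2}.$$
There are at most $2N^{d-1}$ lines, and $D\leq N^d$. With $\eta=h^{2d+b+5}$, we conclude that with probability at least $1-h^2$,
$$|p_Z(a)|\geq\eta^{N^d}\quad\text{for all lines }Z.$$
Also $|\det L|\leq(4d+M)^{N^d}$. On this event, Cramer's rule gives \eqref{A} with $A=\exp(CN^d|\ln h|)$. The event does not involve $q_2$, and \eqref{iter} gives (ii).
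\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\beta=2$ if $\Gamma$ is a whole face, and $\beta=d+2$ otherwise. The numbers $h^2=(N+1)^{-2}$ are summable. By Theorem \ref{thC} and, in the random case, the Borel--Cantelli lemma, almost surely all sufficiently small $h$ satisfy
$$\|q_1-q_2\|_\infty\leq\exp(C_0h^{-\beta})\,\delta_*$$
with a deterministic $C_0$. If $\delta_*\leq\exp(-2C_0h^{-\beta})$, the right side is at most $\delta_*^{1/2}$, which proves the estimate. Otherwise $h\leq C|\ln\delta_*|^{-1/\beta}$, and the estimate follows from \eqref{ZY}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{iso}}\label{appA}

Let $Q\subset X$ be a cube of side $\ell$, and let $\partial_QY$ be the set of edges of $\partial Y$ lying in $Q$. The edge-isoperimetric inequality of Bollob\'as and Leader \cite{BL} implies
$$\min\{|Y\cap Q|,|Q\setminus Y|\}\leq|\partial_QY|^{d/(d-1)}.$$
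The right side is at most $\ell^d/8$. So $Y$ fills at most $1/8$ or at least $7/8$ of $Q$. A unit translation of $Q$ changes this proportion by at most $1/\ell\leq1/2$. Hence the same alternative holds for all cubes of side $\ell$ in the boxes that make up $X$. Replacing $Y$ by its complement if necessary, we may assume that it is the first one.

Cover each box by cubes of side $\ell$ contained in it, so that each point lies in at most $2^d$ of them. Summing over the cubes of all the boxes, we get
$$|Y|\leq\sum_Q|\partial_QY|^{d/(d-1)}\leq|\partial Y|^{1/(d-1)}\sum_Q|\partial_QY|\leq d\,2^{d+1}|\partial Y|^{d/(d-1)}.\qed$$

\section{An exceptional potential}\label{appB}

The following example shows that genericity is needed in both Theorem \ref{thA} and Theorem \ref{thB}.

\begin{proposition}
Let $\sigma\equiv1$ and $N\geq4$. Let $\Gamma$ be the face $\{y_d=0\}$ of $\partial\Omega_h$ without the nodes with $y_1=N$. There are admissible potentials $q_1\neq q_2$, differing only at the node $x_0$ whose coordinates all equal $\lfloor N/2\rfloor+2$, such that $\Lambda_h[q_1]=\Lambda_h[q_2]$ on $\Gamma\times\partial\Omega_h$.
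\end{proposition}
\begin{proof}
Let $R=5d$, and define $\nu$ on $V$ by
$$\nu(x)=\begin{cases}0,&x_1+x_d\leq N,\\(-1)^{x_1}R^{-dN},&x_1+x_d=N+1,\\R^{-|x-x_0|_1},&x_1+x_d\geq N+2.\end{cases}$$
Let $S(x)$ be the sum of $\nu$ over the neighbours of $x$ in $V$. If $\nu(x)=0$, then $S(x)=0$, since $\nu(x+e_1)$ and $\nu(x+e_d)$ cancel when $x_1+x_d=N$. At these points put $a(x)=R$.

Every other $x\neq x_0$ has a neighbour where $\nu\geq R|\nu(x)|$. The negative values of $\nu$ have modulus at most $|\nu(x)|$. Hence $a(x):=S(x)/\nu(x)$ satisfies $|a(x)|\geq R-2d>2d$.

Put $a(x_0)=R$, and let $a'=a+R\one_{x_0}$. Both $L$ and $L'$ are strictly diagonally dominant, so the corresponding potentials are admissible. By construction $L\nu$ is supported at $x_0$. Thus $G(\cdot,x_0)$ is a multiple of $\nu$, and it vanishes at $\bar y$ for all $y\in\Gamma$. The identity
$$G(\bar y,x)-G'(\bar y,x)=R\,G(\bar y,x_0)\,G'(x_0,x)$$
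and \eqref{DN} complete the proof.
\end{proof}

\end{document}
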